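\documentclass[a4paper,11pt]{amsart}

\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{teo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}

\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Trace}{Trace}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\tr}{tr}

\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
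\newcommand{\cU}{\mathcal U}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title[Companion matrices and families of Heegner points]{Quaternion algebras, companion matrices and compatible families of Heegner points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Longo and Vigni on the existence of compatible families of Heegner points on towers of definite and indefinite Shimura curves. All the points come from the companion matrix of one well-chosen quadratic integer. Their conductors and the Galois action are read off from this matrix, and an elementary factorization matches each Hecke sum with a Galois trace, term by term.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The aim of this note is to give a short proof of the main theorem of Longo and Vigni in \cite{lv}. That theorem provides the Heegner points out of which they build a quaternionic version of Howard's big Heegner points (\cite{ho}). It is the starting point for the Euler system relations and the applications to Selmer groups in \cite[\S\S 7--10]{lv}, which we do not revisit.

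Let $K$ be an imaginary quadratic field and let $N=N^+N^-$ be a positive integer, where the prime factors of $N^+$ split in $K$ and $N^-$ is a product of distinct primes inert in $K$. Let $p\nmid N$ be an odd prime. Write $B$ for the quaternion algebra over $\Q$ of discriminant $N^-$; we speak of the \emph{definite} or the \emph{indefinite} case according as $B$ is ramified or split at infinity. For $d\geq1$ let $\cO_d:=\Z+d\cO_K$ and let $H_d$ be the ring class field of $\cO_d$. Finally, let $\epsilon_\cyc$ be the $p$-adic cyclotomic character and put $p^\ast:=(-1)^{(p-1)/2}p$. An element $\sigma\in\Gal(\bar\Q/\Q)$ fixes $\sqrt{p^\ast}$ exactly when $\epsilon_\cyc(\sigma)$ is a square in $\Z_p^\times$, and then $\vartheta(\sigma)\in\Z_p^\times/\{\pm1\}$ denotes the square root of $\epsilon_\cyc(\sigma)$.

\subsection{Families of Heegner points on Shimura curves}

Let $\wt X_m$ be the Shimura curve attached to $B$ with level structure $\Gamma_0(N^+)\cap\Gamma_1(p^m)$, and let $\wt\alpha_m:\wt X_m\rightarrow\wt X_{m-1}$ be the natural covering. Heegner points, Hecke operators and the Galois action are defined as in \cite{lv}; see Section \ref{towers-sec}.

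\begin{teo}[Longo--Vigni] \label{main-thm}
There are Heegner points $\wt P_{c,m}\in\wt X_m^{(K)}$ of conductor $cp^m$, indexed by the integers $m\geq0$ and the integers $c\geq1$ prime to $N^-$, which are rational over $H_{cp^m}(\bmu_{p^m})$ in the indefinite case and have the following properties.
\begin{enumerate}
\item \emph{Vertical compatibility.} For $m\geq2$, in $\Div(\wt X_{m-1})$,
\[ U_p\bigl(\wt P_{c,m-1}\bigr)=\wt\alpha_{m,\ast}\bigl(\tr_{H_{cp^m}(\bmu_{p^m})/H_{cp^{m-1}}(\bmu_{p^m})}(\wt P_{c,m})\bigr). \]
\item \emph{Horizontal compatibility.} For $m,n\geq1$, in $\Div(\wt X_m)$,
\[ U_p\bigl(\wt P_{cp^{n-1},m}\bigr)=\tr_{H_{cp^{m+n}}(\bmu_{p^{m+n}})/H_{cp^{m+n-1}}(\bmu_{p^{m+n}})}\bigl(\wt P_{cp^n,m}\bigr). \]
If $m\geq0$, $\cO_{cp^m}^\times=\{\pm1\}$ and $\ell\nmid cNp$ is a prime inert in $K$, then
\[ T_\ell\bigl(\wt P_{c,m}\bigr)=\tr_{H_{c\ell p^m}(\bmu_{p^m})/H_{cp^m}(\bmu_{p^m})}\bigl(\wt P_{c\ell,m}\bigr). \]
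\item \emph{Galois compatibility.} For $\sigma\in\Gal(\bar\Q/H_{cp^m})$,
\[ \wt P_{c,m}^\sigma=\langle\vartheta(\sigma)\rangle\wt P_{c,m}, \]
where the diamond operator is understood to be the identity if $m=0$.
\end{enumerate}
\end{teo}

\begin{proof} The points are defined in \eqref{points-eq} and have the stated conductor by Proposition \ref{conductor-prop}. Proposition \ref{galois-prop} gives their rationality and (3), and Corollary \ref{hecke-coro} gives (1) and (2). \end{proof}

This contains \cite[Theorem 1.1]{lv}, where it is assumed in addition that $p\neq3$, that $c$ is prime to $N^+$ and that $cp$ is prime to the discriminant of $K$.

\subsection{Earlier work}

The proof in \cite[\S\S 3--4]{lv} has three stages. Local optimal embeddings are chosen prime by prime and made global by means of the ideal classes of Eichler orders. A class field attached to the points is identified with $H_{cp^m}(\bmu_{p^m})$ through a computation of norm groups and degrees. Finally, the Galois conjugates of a point are shown to lie in the support of a Hecke divisor, and they are counted with the help of linear disjointness.

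The closest later work is that of Castella and Longo (\cite[Theorem 1.2]{cl}), who simplify the first stage in the definite case for conductors that are powers of $p$. Following Chida and Hsieh (\cite{ch}), they fix one embedding $K\hookrightarrow B$, given by a companion matrix at the primes dividing $pN^+$, and translate by explicit ideles. These involve a change of basis at the primes dividing $N^+$ and separate formulas for split and inert $p$. For the other two stages they rely on \cite{lv}. Jim\'enez (\cite{ji}) extends this construction to totally real fields, where the indefinite case had been treated by Fouquet (\cite{fo}). We keep from \cite{ch} and \cite{cl} the fixed embedding, the companion matrix and the diagonal translates.

We borrow two further ideas. The first is Howard's deduction of rationality from the Galois compatibility on modular curves (\cite[\S 2.2]{ho}); our Proposition \ref{galois-prop} is an adelic form of his argument (cf. also \cite[\S 4.4]{lv}). The second is that the cosets defining a Hecke operator can be represented by elements of the torus $K_\ell^\times$. This underlies the distribution relations in the appendix to Cornut--Vatsal \cite{cv} and the compatibility of theta elements (cf. \cite[Lemma 4.2]{ch}), for which units like the $z_a$ of \S \ref{hecke-subsec} are the usual tool. At $p$, Loeffler has turned it into a general principle (\cite{lo}; see also \cite{jlz}).

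\subsection{The simplification}

We write $\cO_K=\Z+\Z\tau$ for a generator $\tau$ such that
\[ N^+\mid\Norm(\tau),\qquad p\mid\Trace(\tau). \]
The first condition, which is the classical form of the Heegner hypothesis, puts the companion matrix of $\tau$ in the Eichler order of level $N^+$. A single formula, \eqref{matrix-eq}, then describes all the points at all primes not dividing $N^-$, however these primes decompose in $K$. The second condition makes the obvious representatives of $\Gal(H_{dp}/H_d)$ fix the relevant roots of unity. For both $U_p$ and $T_\ell$, the $a$-th Galois conjugate is then \emph{equal} to the $a$-th term of the Hecke sum.

As a result we need no existence theorem for optimal embeddings, no identification of a class field, no preliminary result on linear disjointness and no argument that conjugates are distinct. We use only the basic structure of quaternion algebras, Artin reciprocity and, to interpret the Galois action in the indefinite case, Shimura reciprocity. Section \ref{towers-sec} states these facts along with the definitions, and Section \ref{families-sec} contains the whole proof.

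\section{Towers of Shimura curves and Heegner points} \label{towers-sec}

For a ring $A$ put $\wh A:=A\otimes\wh\Z$ and $A_\ell:=A\otimes\Z_\ell$. The $\ell$-component of $x\in\wh A$ is written $x_\ell$. An element of $A_\ell^\times$ is also viewed as an element of $\wh A^\times$ whose other components are $1$.

\subsection{The curves}

Let $R_0\supset R_1\supset\cdots$ be Eichler orders of $B$ with $R_m$ of level $N^+p^m$, as in \cite[\S 2]{lv}. Thus for each $\ell\nmid N^-$ we have an identification $B_\ell=\M_2(\Q_\ell)$ under which
\[ R_{m,\ell}=\mat{\Z_\ell}{\Z_\ell}{N^+p^m\Z_\ell}{\Z_\ell}\qquad\text{for all $m\geq0$}. \]
For $\ell\mid N^-$ the ring $R_{m,\ell}$ is the maximal order of $B_\ell$, which consists of all the elements integral over $\Z_\ell$ (\cite[Ch. II, \S 1]{vi}). Let $\cU_m$ be the group of those $u\in\wh R_m^\times$ for which the upper left entry of $u_p$ is congruent to $1$ modulo $p^m$, and let $\wt X_m$ be the Shimura curve of level $\cU_m$ (\cite[\S\S 2.1--2.2]{lv}). All our divisors are supported on the set
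\[ \wt X_m^{(K)}:=\cU_m\big\backslash\bigl(\wh B^\times\times\Hom_\Q(K,B)\bigr)\big/B^\times\subset\wt X_m(\C), \]
where $\Hom_\Q$ denotes maps of $\Q$-algebras and $u\cdot(g,f)\cdot b=(ugb,b^{-1}fb)$.

A quadratic field embeds in $B$ as soon as no place ramified in $B$ splits in it (\cite[Ch. III, \S 3]{vi}). We may therefore fix an embedding $f:K\hookrightarrow B$, by means of which we view $K$ inside $B$ and $\wh K$ inside $\wh B$. For $g\in\wh B^\times$ we write $[g]_m$ for the class of $(g,f)$ in $\wt X_m^{(K)}$. The covering maps are given by $\wt\alpha_m([g]_m)=[g]_{m-1}$.

\subsection{Hecke operators} \label{operators-subsec}

Given a prime $\ell\nmid N^-$, consider the elements
\[ \pi_a:=\mat1a0\ell\quad(0\leq a<\ell),\qquad\pi_\infty:=\mat\ell001 \]
of $B_\ell^\times$. Taking $\ell=p$ and $m\geq1$ in the first formula and $\ell\nmid Np$ in the second, the Hecke operators are defined by
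\[ U_p[g]_m:=\sum_{a=0}^{p-1}[\pi_ag]_m,\qquad T_\ell[g]_m:=\sum_{a=0}^{\ell-1}[\pi_ag]_m+[\pi_\infty g]_m. \]
For $x\in\Z_p^\times\subset B_p^\times$ the diamond operator is $\langle x\rangle[g]_m:=[x^{-1}g]_m$. This is the normalization $\langle\ell\rangle=T(\ell,\ell)$ of \cite[\S 6.3]{lv}. The operator $\langle x\rangle$ depends only on $\pm x$ modulo $p^m$, because $-1\in\Z_p^\times$ is the product of $-1\in B^\times$ and an element of $\cU_m$.

\subsection{The Galois action}

We normalize the Artin map $\rec:\wh K^\times\rightarrow\Gal(K^\ab/K)$ arithmetically. By class field theory (\cite{ta}) it is surjective with kernel $K^\times$, and
\begin{equation} \label{cyc-eq}
\epsilon_\cyc\bigl(\rec(z)\bigr)=\Norm(z_p)^{-1}\qquad\text{for $z\in\wh\cO_K^\times$}.
\end{equation}
The field $H_d$ is characterized by $\Gal(K^\ab/H_d)=\rec\bigl(\wh\cO_d^\times\bigr)$. The group $\Gal(\bar\Q/K)$ acts on $\wt X_m^{(K)}$ through $\Gal(K^\ab/K)$ by the rule
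\begin{equation} \label{action-eq}
[g]_m^{\rec(z)}=[gz]_m,
\end{equation}
which visibly commutes with $\wt\alpha_m$. Conjugates and traces always refer to this action. In the definite case \eqref{action-eq} is a definition. In the indefinite case Shimura's reciprocity law (\cite[Theorem 9.6]{sh}) says that, on the canonical model normalized as in \cite{lv}, the points of $\wt X_m^{(K)}$ are defined over $K^\ab$ and \eqref{action-eq} is the natural Galois action.

\subsection{Heegner points}

In our notation, \cite[Definition 3.1]{lv} reads as follows.

\begin{defi} \label{heegner-defi}
The point $[g]_m$ is a \emph{Heegner point of conductor $d$} if
\begin{itemize}
\item[(a)] $K\cap g^{-1}\wh R_mg=\cO_d$;
\item[(b)] for $z\in\cO_{d,p}^\times$, one has $gzg^{-1}\in\cU_m$ if and only if $z\equiv1\pmod{p^m\cO_{K,p}}$.
\end{itemize}
\end{defi}

\section{Families of Heegner points} \label{families-sec}

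\subsection{Choice of a generator}

The next lemma makes the only choices in the construction.

\begin{lemma} \label{generator-lemma}
One can write $\cO_K=\Z+\Z\tau$ in such a way that $p$ divides $t:=\Trace(\tau)$ and $N^+$ divides $\nu:=\Norm(\tau)$. Moreover, there is $\gamma\in\wh B^\times$ with $\gamma_\ell=1$ for $\ell\mid N^-$ and
\[ \gamma_\ell\,\tau\,\gamma_\ell^{-1}=\mat01{-\nu}t\qquad\text{for $\ell\nmid N^-$}. \]
\end{lemma}

\begin{proof} Let $\cO_K=\Z+\Z\tau_0$ and let $F$ be the minimal polynomial of $\tau_0$. For $k\in\Z$ the element $\tau=\tau_0-k$ has trace $\Trace(\tau_0)-2k$ and norm $F(k)$. The polynomial $F$ has a root in $\Z_\ell$ for every $\ell\mid N^+$, and $p\nmid2N^+$, so the Chinese remainder theorem gives a suitable $k$.

Let $\ell\nmid N^-$. Since $t^2-4\nu\neq0$, the matrix $\tau\in\M_2(\Q_\ell)$ is not scalar, so there is a row vector $v$ such that $v$ and $v\tau$ are independent. As $v\tau^2=-\nu v+tv\tau$, the matrix $\gamma_\ell$ with rows $v$ and $v\tau$ has the required property. For almost all $\ell$ we have $\tau\in\M_2(\Z_\ell)$ and $\ell\nmid t^2-4\nu$. Then $\tau$ is not scalar modulo $\ell$ either, and we choose $v\in\Z_\ell^2$ so that $\gamma_\ell\in\GL_2(\Z_\ell)$. Thus $\gamma\in\wh B^\times$. \end{proof}

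\subsection{The points and their conductors}

Let $d\geq1$ be prime to $N^-$. When working at a prime $\ell$ we write $e$ for the largest power of $\ell$ dividing $d$, so that $\cO_{d,\ell}=\Z_\ell+\Z_\ell e\tau$. Define $g_d\in\wh B^\times$ by
\[ g_{d,\ell}:=\mat100e\gamma_\ell\quad\text{for $\ell\nmid N^-$},\qquad g_{d,\ell}:=1\quad\text{for $\ell\mid N^-$}, \]
and set
\begin{equation} \label{points-eq}
\wt P_{c,m}:=[g_{cp^m}]_m.
\end{equation}
For $z\in\wh K$ put $\rho_d(z):=g_dzg_d^{-1}$. By Lemma \ref{generator-lemma}, at every prime $\ell\nmid N^-$ we have
\begin{equation} \label{matrix-eq}
\rho_d(x+ye\tau)=\mat xy{-\nu e^2y}{x+tey}\qquad\text{for $x,y\in\Q_\ell$}.
\end{equation}

\begin{prop} \label{conductor-prop}
If $p^m\mid d$ then $[g_d]_m$ is a Heegner point of conductor $d$. Moreover, for all $z\in\wh\cO_d^\times$,
\begin{equation} \label{level-eq}
\rho_d(z)\in\cU_m\quad\Longleftrightarrow\quad z_p\equiv1\pmod{p^m\cO_{K,p}}.
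\end{equation}
\end{prop}

\begin{proof} For $\ell\nmid N^-$ we have $\nu e^2\in N^+p^m\Z_\ell$, so the matrix \eqref{matrix-eq} lies in $R_{m,\ell}$ if and only if $x,y\in\Z_\ell$. For $\ell\mid N^-$ we have $K_\ell\cap R_{m,\ell}=\cO_{K,\ell}=\cO_{d,\ell}$. Hence $\rho_d^{-1}(\wh R_m)=\wh\cO_d$, which gives condition (a) of Definition \ref{heegner-defi}.

In particular, $\rho_d(z)\in\wh R_m^\times$ for $z\in\wh\cO_d^\times$. If $z_p=x+ye\tau$ then the upper left entry of $\rho_d(z)_p$ is $x$, and $x\equiv z_p\pmod{p^m\cO_{K,p}}$. This gives \eqref{level-eq}, and with it condition (b). \end{proof}

\subsection{Galois relations and fields of rationality}

\begin{prop} \label{galois-prop}
Let $p^m\mid d$ and $\sigma\in\Gal(\bar\Q/H_d)$. Then $[g_d]_m^\sigma=\langle\vartheta(\sigma)\rangle[g_d]_m$. In particular, $[g_d]_m$ is fixed by $\Gal\bigl(\bar\Q/H_d(\bmu_{p^m})\bigr)$, hence rational over $H_d(\bmu_{p^m})$ in the indefinite case.
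\end{prop}

\begin{proof} Write $\sigma|_{K^\ab}=\rec(z)$ with $z\in\wh\cO_d^\times$, so that $[g_d]_m^\sigma=[\rho_d(z)g_d]_m$. If $m=0$ then $\rho_d(z)\in\cU_0$ and we are done. If $m\geq1$ then $z_p\equiv x\pmod{p^m\cO_{K,p}}$ for some $x\in\Z_p^\times$. By \eqref{level-eq} we have $\rho_d(zx^{-1})\in\cU_m$, so
\[ [g_d]_m^\sigma=[xg_d]_m=\langle x^{-1}\rangle[g_d]_m. \]
On the other hand, $\epsilon_\cyc(\sigma)\equiv x^{-2}\pmod{p^m}$ by \eqref{cyc-eq}. As $p$ is odd, $\vartheta(\sigma)$ is defined and congruent to $\pm x^{-1}$ modulo $p^m$, which proves the formula. If $\sigma$ also fixes $\bmu_{p^m}$ then $x\equiv\pm1\pmod{p^m}$, and $\langle x^{-1}\rangle$ is the identity. \end{proof}

\subsection{Hecke relations} \label{hecke-subsec}

The three trace formulas in Theorem \ref{main-thm} are instances of the following

\begin{prop} \label{hecke-prop}
Suppose that $p^m\mid d$ and $\cO_d^\times=\{\pm1\}$. Let $\ell$ be a prime such that either
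\begin{itemize}
\item[(i)] $\ell=p$ and $m\geq1$, or
\item[(ii)] $\ell\nmid dNp$ and $\ell$ is inert in $K$.
\end{itemize}
If $r\geq m$ and $p^r\mid d\ell$ then
\[ \tr_{H_{d\ell}(\bmu_{p^r})/H_d(\bmu_{p^r})}\bigl([g_{d\ell}]_m\bigr)=\begin{cases}U_p[g_d]_m&\text{in case \textup{(i)}},\\[1mm]T_\ell[g_d]_m&\text{in case \textup{(ii)}}.\end{cases} \]
\end{prop}

\begin{proof} The trace is defined by Proposition \ref{galois-prop}. The right-hand side is $\sum_{a\in I}[\pi_ag_d]_m$, where $I:=\{0,\dots,\ell-1\}$ in case (i) and $I:=\{0,\dots,\ell-1,\infty\}$ in case (ii).

We first list the Galois group. Since $\cO_d^\times=\{\pm1\}$ and $\cO_{d\ell}=\Z+\ell\cO_d$, the Artin map gives
\[ \Gal(H_{d\ell}/H_d)\simeq\wh\cO_d^\times\big/\cO_d^\times\wh\cO_{d\ell}^\times\simeq\bigl(\cO_{d,\ell}/\ell\cO_{d,\ell}\bigr)^\times\big/\F_\ell^\times. \]
The $\ell+1$ lines of the $\F_\ell$-plane $\cO_{d,\ell}/\ell\cO_{d,\ell}$ are spanned by the elements
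\[ z_a:=1+ae\tau\quad(0\leq a<\ell),\qquad z_\infty:=e\tau \]
of $\cO_{d,\ell}$. In case (ii) this plane is a field, so all these elements are units. In case (i) the prime $p$ divides both $e$ and $t$, so $z_\infty$ is not a unit, while for $a\neq\infty$
\begin{equation} \label{norm-eq}
\Norm(z_a)=1+ate+a^2\nu e^2\equiv1\pmod{pe}.
\end{equation}
In both cases, then, $z_a$ is a unit exactly when $a\in I$. Hence the automorphisms $\sigma_a:=\rec(z_a)$ for $a\in I$ list $\Gal(H_{d\ell}/H_d)$ without repetition.

By \eqref{cyc-eq} the $\sigma_a$ fix $\bmu_{p^r}$: in case (i) because of \eqref{norm-eq} and $p^r\mid pe$, and in case (ii) because the idele $z_a$ has $p$-component $1$. Since $\Gal\bigl(H_{d\ell}(\bmu_{p^r})/H_d(\bmu_{p^r})\bigr)$ injects into $\Gal(H_{d\ell}/H_d)$ by restriction, they list this group without repetition as well.

Now we compute the conjugates. Formula \eqref{matrix-eq} gives, for $0\leq a<\ell$,
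\[ \pi_0\,\rho_d(z_a)=\mat1a{-\ell a\nu e^2}{\ell(1+ate)}=\mat10{-\ell a\nu e^2}{\Norm(z_a)}\pi_a, \]
and in case (ii), where $e=1$,
\[ \pi_0\,\rho_d(z_\infty)=\mat01{-\ell\nu}{\ell t}=\mat01{-\nu}{\ell t}\pi_\infty. \]
For each $a\in I$ the matrix in front of $\pi_a$ is integral, and its determinant is the unit $\Norm(z_a)$. In case (i) its first column is moreover congruent to $\binom10$ modulo $p^m$. So it belongs to $\cU_m$. Since $g_{d\ell}=\pi_0g_d$, we obtain
\[ [g_{d\ell}]_m^{\sigma_a}=[\pi_0g_dz_a]_m=[\pi_0\,\rho_d(z_a)g_d]_m=[\pi_ag_d]_m. \]
Summing over $a\in I$ proves the proposition. \end{proof}

\begin{coro} \label{hecke-coro}
The points \eqref{points-eq} satisfy parts \textup{(1)} and \textup{(2)} of Theorem \ref{main-thm}.
\end{coro}

\begin{proof} Recall that $\cO_d^\times=\{\pm1\}$ whenever $d>1$. The first formula in (2) is case (i) of Proposition \ref{hecke-prop} with $d=cp^{m+n-1}$ and $r=m+n$. The second is case (ii) with $d=cp^m$ and $r=m$. For (1), apply case (i) at level $m-1$ with $d=cp^{m-1}$ and $r=m$, noting that $[g_{cp^m}]_{m-1}=\wt\alpha_m(\wt P_{c,m})$ and that $\wt\alpha_m$ commutes with the Galois action. \end{proof}

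\end{document}
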